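\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{standing}{Standing assumptions}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\P{{\mathcal P}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\L{{\mathcal L}}
\def\I{{\mathcal I}}
\def\Z{{\mathcal Z}}
\def\tP{\widetilde{\mathbb P}}
\def\tE{\widetilde{\mathbb E}}
\def\oP{\overline{\mathbb P}}
\def\half{\tfrac12}
\def\eps{\varepsilon}

\title[Rare equilibria in large dynamic games]{Rare Nash Equilibria in Large Dynamic Games\\ with Multiple Mean Field Equilibria}
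\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large deviations of closed-loop Nash equilibria in $n$-player stochastic differential games whose mean field limit has several equilibria. In a large static game, a rare outcome is always an equilibrium of the nonatomic game for an atypical sample of the noise. We show that this principle fails in continuous time, and that the correction is governed by the gap $\gamma$ between the costs of the worst and the best mean field equilibrium. We first prove a large deviation upper bound that requires no uniqueness, monotonicity or master equation. We then find the exact rate, over all Nash equilibria, in two settings. When the mean field equilibria share their flow and differ in cost, the rate is the Dawson--G\"artner action with the variance of the noise multiplied by $1+\gamma^2/\pi^2$. When a symmetric, strongly convex static game with several Cournot-Nash equilibria is repeated under Brownian monitoring, the rate for the agents' actions is $\pi^2/(2\gamma^2)$ times the mean squared slope of their costs. The second result determines the large deviations of the realized price of anarchy.
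\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model Description}

Each of $n$ agents controls a state in the torus $\T=\R^d/\mathbb Z^d$:
\begin{equation}\label{state}
dX^i_t=\alpha^i_t\,dt+dW^i_t,\qquad \mu^n_t=\frac1n\sum_{i=1}^n\delta_{X^i_t}.
\end{equation}
The $W^i$ are independent Brownian motions, and the initial states are i.i.d.\ with law $\lambda_0$. All states are publicly observed, and controls may depend on the whole history. Agent $i$ minimizes
\[
\E\left[\int_0^T\Big(\half|\alpha^i_t|^2+f(X^i_t,\mu^n_t)\Big)dt+g(X^i_T)\right].
\]
The terminal cost $g$ is a function on $\T$ taken from a given set $\G(\mu^n_T)$. If $\G$ is single-valued, this is the standard model of mean field game theory. A set-valued $\G$ describes a game that ends with a static game having several equilibria. In that case $g$ is the cost in the static equilibrium on which the agents coordinate, and the choice may depend on the history. The mean field game can thus have several equilibria because of the dynamics, because of the final stage, or both. We ask how likely it is, in the most favorable Nash equilibrium, that $\mu^n$ follows a prescribed flow.

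\subsection{Discussion of Results and Related Work}

Lacker and Ramanan \cite{LR} studied this question for static games with i.i.d.\ types. Their rate function has a simple structure. One pays the entropy of an atypical type distribution, the agents respond with a Cournot-Nash equilibrium for that distribution, and every other outcome has infinite rate. They explain that their work was prompted by the dynamic problem, and especially by the case of multiple mean field equilibria.

For dynamic games, a large deviation principle (LDP) was proved by Delarue, Lacker and Ramanan \cite{DLR}, and for finite state spaces by Cecchin and Pelino \cite{CP}. These results rest on a smooth solution of the master equation \cite{CDLL}, as do later refinements of the limit theory such as \cite{AL}, so they require uniqueness. The rate function is the Dawson--G\"artner action \cite{DG} of the mean field feedback, in agreement with the static picture. Without uniqueness, Lacker \cite{La} showed that all limits of closed-loop equilibria are weak mean field equilibria. That theorem gives no information on the exponential scale.

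Our first result, Theorem \ref{th:upper}, is a large deviation upper bound for all Nash equilibria, whatever the set of mean field equilibria may be. It implies exponential concentration around the flows that follow, at each instant, some mean field equilibrium started from the current distribution. Its rate function differs from the one suggested by the static theory: the noise is amplified by a factor that depends on how far apart the equilibrium costs are.

Our main result, Theorem \ref{th:exact}, shows that the amplification really occurs and computes it. If the mean field equilibria have the same flow and their costs span an interval of length $\gamma$, then a full LDP holds, with the variance of the noise multiplied by
\[
1+\gamma^2/\pi^2 .
\]
The lower bound is attained by exact Nash equilibria. For example, take a monotone game and let the agents play an unrelated coordination game at time $T$. This changes neither the mean field flow nor the mean field feedback. It nevertheless makes every deviation of finite positive action exponentially more likely in some equilibrium.

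Theorem \ref{th:repeated} gives an exact rate in a setting where the equilibria differ in their actions too. It concerns a static game repeated in continuous time. If two Cournot-Nash equilibria have different costs, then \emph{every} pattern of play has a finite, explicit rate. In particular, the realized price of anarchy can exceed its nonatomic value with a probability that is only exponentially small, in contrast with the superexponential bound of \cite{LR}.

We do not obtain a matching lower bound for Theorem \ref{th:upper} in general. Such a bound would have to decide which mean field equilibria are limits of Nash equilibria. That selection problem is understood only in special models; see \cite{CDFP,DF,CD}.

\subsection{Motivation}

The constant $\pi^2$ has a simple origin. Let $y_t$ be the cost that the agents expect at time $t$ from the eventual choice of equilibrium. It is a martingale in an interval of length $\gamma$, say $dy=\sum_iz^i\cdot dW^i$. Agent $i$ can influence $y$, and responds by shifting its drift by $-z^i$. Since $\E\int\sum_i|z^i|^2dt\le\gamma^2$, a typical $z^i$ has size $n^{-1/2}$, and the law of large numbers does not see it. But a martingale can accumulate quadratic variation $nR$ without leaving the interval, with probability about $\exp(-\pi^2nR/2\gamma^2)$. On that event all agents are pivotal at once. This second source of rare behavior is on the same scale as Sanov's theorem, and it has no static counterpart.

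Several of the ideas involved are classical. Terminal equilibria serve as rewards and punishments in Beno\^it and Krishna \cite{BK}. The description of incentives through continuation values is due to Abreu, Pearce and Stacchetti \cite{APS} and, in continuous time, to Sannikov \cite{Sa}. The fact that few agents can be pivotal on average underlies \cite{Gr,FLP,AS,SW} as well as \cite{La}. Our contribution is the analysis of these effects on the exponential scale.

\section{Statements of Main Results}

The proofs are in Section \ref{se:proofs}, with two existence results deferred to the appendices. We equip $\P(\T)$ with the $1$-Wasserstein distance $\mathbf d$, and call elements of $C([0,T];\P(\T))$ \emph{flows}. We write $\|\cdot\|_m$ for the norm of $L^2(m)$ when $m$ is a measure, $\|\cdot\|_j$ for the norm of the Sobolev space $H^j=H^j(\T)$ when $j$ is an integer, and $H(\cdot|\cdot)$ for relative entropy. For a function $u$ on $\T$, let $\bar u=\int u\,dx$ and $\hat u=u-\bar u$. Fix an integer $k>d/2+2$.

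\begin{standing}
The following data are given.
\begin{enumerate}
\item The initial law $\lambda_0$ has a continuous positive density.
\item The map $m\mapsto f(m)=f(\cdot,m)$ is continuous from $\P(\T)$ to $H^{k+3}$.
\item The sets $\G(m)$ are nonempty, and the graph of $\G$ is compact in $\P(\T)\times H^{k+3}$.
\end{enumerate}
\end{standing}

\subsection{Nash equilibria and mean field equilibria}

All filtrations satisfy the usual conditions, and $\E_t=\E[\,\cdot\,|\F_t]$. For a nonnegative progressive process $A$, set
\[
\|A\|_*=\sup_{t\le T}\Big\|\E_t\int_t^TA_s\,ds\Big\|_{L^\infty}.
\]
A progressive control $\beta$ is \emph{admissible} if $\||\beta|^2\|_*<\infty$. We use the weak formulation of closed-loop play, in which a deviation acts by a change of measure.

\begin{definition}\label{def:nash}
A \emph{Nash equilibrium} of the $n$-player game consists of a filtered probability space carrying an $nd$-dimensional Brownian motion $W$, admissible controls $\alpha^i$, adapted states satisfying \eqref{state}, and an $\F_T$-measurable $g\in\G(\mu^n_T)$. For each $i$, the control $\alpha^i$ must minimize, over admissible $\beta$,
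\[
J_i(\beta)=\E^{i,\beta}\left[\int_0^T\Big(\half|\beta_t|^2+f(X^i_t,\mu^n_t)\Big)dt+g(X^i_T)\right],
\quad \frac{d\PP^{i,\beta}}{d\PP}=\mathcal E\Big(\int(\beta-\alpha^i)\cdot dW^i\Big)_T .
\]
\end{definition}

The filtration is the public information, and it may include public lotteries. The definition covers the Markovian equilibria obtained from the Nash system, as well as asymmetric and path-dependent ones. We write $\oP_n(E)$ for the supremum of the probability of an event $E$ over all Nash equilibria of the $n$-player game.

The limit object is the weak equilibrium of \cite{CDL,La}, written as a stochastic mean field game system.

\begin{definition}\label{def:weak}
A \emph{weak equilibrium from} $(t,m)$ consists of a filtered probability space on $[t,T]$, a continuous adapted $\P(\T)$-valued process $\mu$ with $\mu_t=m$, an $\F_T$-measurable $g\in\G(\mu_T)$, and an adapted process $u$, bounded in $H^{k+3}$, such that
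\begin{gather}
u_s=\E_sS_s,\qquad S_s:=g+\int_s^T\Big(\half\Delta u_r-\half|Du_r|^2+f(\mu_r)\Big)dr,\label{HJB}\\
\partial_s\mu_s=\half\Delta\mu_s+\operatorname{div}(\mu_sDu_s).\label{FP}
\end{gather}
\end{definition}

Here $u$ is the value function of an agent with no influence on $(\mu,g)$, and $-Du$ is its optimal feedback. Letting the weak equilibrium from $(t,m)$ vary, define
\[
K(t,m)=\{\E S_t\},\qquad
\gamma(t,m)=\max_{u,u'\in K(t,m)}(\bar u-\bar u'),\qquad
\rho(t,m)^2=\sup\E\|\hat S_t-\E\hat S_t\|_k^2 .
\]
Thus $K$ is the set of equilibrium value functions. The \emph{gap} $\gamma$ compares the cost levels of the worst and the best equilibrium, and $\rho$ measures the part of the multiplicity that depends on the individual state. By Proposition \ref{pr:uhc}, $K$ has nonempty convex values and a compact graph for the topology of $H^k$, and $\gamma$ and $\rho$ are bounded and upper semicontinuous.

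\subsection{A large deviation bound without uniqueness}

Let $C_0$ be the constant of Proposition \ref{pr:decomp}, which depends only on the data, and put
\[
\sigma=\sqrt{1+\gamma^2/\pi^2}+C_0\rho .
\]
For a flow $\nu$ define
\begin{equation}\label{rate}
I(\nu)=H(\nu_0|\lambda_0)+\inf\int_0^T\frac{\|h_t\|^2_{\nu_t}}{2\sigma(t,\nu_t)^2}\,dt .
\end{equation}
The infimum is over measurable selections $u_t\in K(t,\nu_t)$ and vector fields $h$ such that
\begin{equation}\label{controlled}
\partial_t\nu_t=\half\Delta\nu_t-\operatorname{div}\big(\nu_t(-Du_t+h_t)\big).
\end{equation}

\begin{theorem}\label{th:upper}
The function $I$ has compact level sets, and for every Borel set $A$ of flows,
\[
\limsup_{n\to\infty}\frac1n\log\oP_n(\mu^n\in A)\le-\inf_{\overline A}I .
\]
\end{theorem}

\begin{corollary}\label{co:conc}
Let $\mathcal S$ be the set of flows with $\nu_0=\lambda_0$ that satisfy \eqref{controlled} with $h=0$ for some selection $u_t\in K(t,\nu_t)$. For each open set $O\supset\mathcal S$ there is $c>0$ such that $\oP_n(\mu^n\notin O)\le e^{-cn}$ for all large $n$.
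\end{corollary}

The direct analogue of the static rate function would be \eqref{rate} with $\sigma\equiv1$. The next theorem shows that the upper bound is false with that choice.

\subsection{The exact rate when equilibria differ in cost}

We now assume that there are H\"older continuous maps $g_0:\P(\T)\to H^{k+3}$ and $\gamma_0:\P(\T)\to[0,\infty)$ with the following properties.
\begin{enumerate}[(a)]
\item The set $\G(m)$ is contained in the segment $g_0(m)+[0,\gamma_0(m)]$ and contains its endpoints.
\item In the game with the single terminal cost $g_0$, all weak equilibria from any given $(t,m)$ have the same deterministic flow.
\end{enumerate}
Property (b) holds if $f$ and $g_0$ are Lasry--Lions monotone, by the usual uniqueness argument applied to two independent weak equilibria. Let $U(t,m)\in H^k$ be the value function of the game in (b), and $m_T(t,m)$ its terminal distribution. Subtracting $\E_s[g-g_0(\mu_T)]$ from $u_s$ turns a weak equilibrium for $\G$ into one for $g_0$. Hence
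\[
K(t,m)=U(t,m)+[0,\gamma(t,m)],\qquad \gamma(t,m)=\gamma_0(m_T(t,m)),\qquad\rho\equiv0 .
\]

\begin{theorem}\label{th:exact}
Assume {\rm(a)} and {\rm(b)}. For every Borel set $A$ of flows,
\[
-\inf_{A^\circ}I\le\liminf_{n\to\infty}\frac1n\log\oP_n(\mu^n\in A)
\le\limsup_{n\to\infty}\frac1n\log\oP_n(\mu^n\in A)\le-\inf_{\overline A}I,
\]
where
\[
I(\nu)=H(\nu_0|\lambda_0)+\inf\frac12\int_0^T\frac{\|h_t\|_{\nu_t}^2}{1+\gamma(t,\nu_t)^2/\pi^2}\,dt,
\]
and the infimum is over $h$ satisfying \eqref{controlled} with $u_t=U(t,\nu_t)$.
\end{theorem}

\begin{remark}
Suppose that a monotone game is followed by a stag hunt. A safe action costs a constant $\gamma$, and a risky action costs $2\gamma$ times the fraction of agents who play safe. For $n\ge2$ the pure equilibria of this static game are the two unanimous profiles, with costs $0$ and $\gamma$. Theorem \ref{th:exact} applies, and the dynamic part of $I$ is that of \cite{DLR} divided by $1+\gamma^2/\pi^2$.
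\end{remark}

\subsection{Repeated games and the price of anarchy}\label{se:rep}

Let $\mathcal A\subset\R^d$ be compact and convex. Let $F:\P(\mathcal A)\times\mathcal A\to(0,\infty)$ be continuous and uniformly Lipschitz in $m$ for the total variation norm. Assume that $F$ is uniformly strongly convex in $a$, with a jointly continuous gradient $D_aF$. The Cournot-Nash equilibria of this static game are the measures $\delta_a$ such that $a$ minimizes $F(\delta_a,\cdot)$. They form a nonempty compact set, on which we impose no structure. Let $c_-$ and $c_+$ be their smallest and largest costs, and assume that $\gamma:=c_+-c_->0$.

In the repeated game, agent $i$ chooses $\alpha^i_t\in\mathcal A$ for $t\ge0$, and the processes $X^i$ of \eqref{state} are public signals. Let $m^n_t$ be the empirical distribution of all actions and $m^{-i}_t$ that of the actions of the agents other than $i$. Nash equilibria are defined as in Definition \ref{def:nash}, with
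\[
J_i(\beta)=\int_0^\infty e^{-t}\,\E\Big[\mathcal E\Big(\int(\beta-\alpha^i)\cdot dW^i\Big)_tF(m^{-i}_t,\beta_t)\Big]dt .
\]
Define the slope of the cost and its mean square by
\[
\mathsf s(m,a)=\min\{|z|:a\text{ minimizes }a'\mapsto F(m,a')+z\cdot a'\},\qquad
\I(m)=\int\mathsf s(m,a)^2\,m(da).
\]
In the interior of $\mathcal A$ we have $\mathsf s=|D_aF|$, and $\I$ vanishes exactly at the Cournot-Nash equilibria. Fix $T>0$ and let $\Lambda^n=dt\,\delta_{m^n_t}(dm)$. This is a random element of the compact space of measures on $[0,T]\times\P(\mathcal A)$ whose first marginal is Lebesgue measure.

\begin{theorem}\label{th:repeated}
Under $\oP_n$, the sequence $\Lambda^n$ satisfies an LDP, in the sense of Theorem \ref{th:exact}, with good rate function
\[
\Lambda\mapsto\frac{\pi^2}{2\gamma^2}\int\I(m)\,\Lambda(dt,dm).
\]
\end{theorem}

Let $V(m)=\int F(m,a)\,m(da)$ be the average cost and $V_*=\min V$ the social optimum. The \emph{realized price of anarchy} is $\mathrm{PoA}_n=(TV_*)^{-1}\int_0^TV(m^n_t)dt$. The contraction principle gives the following.

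\begin{corollary}
Under $\oP_n$, the sequence $\mathrm{PoA}_n$ satisfies an LDP with good rate function
\[
x\mapsto\frac{\pi^2T}{2\gamma^2}\inf\Big\{\int\I\,d\kappa:\ \kappa\in\P(\P(\mathcal A)),\ \int V\,d\kappa=xV_*\Big\}.
\]
This function is finite on all of $[1,\max V/V_*]$. It vanishes exactly between the nonatomic price of stability $c_-/V_*$ and the nonatomic price of anarchy $c_+/V_*$.
\end{corollary}

\section{Proofs of Main Results}\label{se:proofs}

Sections \ref{se:decomp} and \ref{se:uhc} compare an arbitrary Nash equilibrium with the mean field game, uniformly over histories. Sections \ref{se:upper} and \ref{se:lower} prove the upper and lower bounds, and Section \ref{se:repproof} treats repeated games.

Constants $C,c>0$ do not depend on $n\ge2$ or on the equilibrium. For $x\in(\R^d)^n$, $|x|$ is the Euclidean norm and $|x|_1=\sum_i|x^i|$. The \emph{$W^i$-integrand} of a semimartingale is the density of its covariation with $W^i$. Inequalities between differentials hold up to local martingales. Martingales may jump. When we apply It\^o's formula to a convex or concave function, we discard the jumps and the unused part of the quadratic variation, which have a favorable sign.

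Iterated conditioning gives the energy inequalities
\begin{equation}\label{energy}
\E_t\Big(\int_t^TA\,ds\Big)^j\le j!\,\|A\|_*^j,\qquad
\E_t\exp\Big(\frac1{2\|A\|_*}\int_t^TA\,ds\Big)\le2 .
\end{equation}
If $\||\beta|^2\|_*\le C$, then $\mathcal E=\mathcal E(\int\beta\cdot dW)$ is a martingale, and the reverse H\"older inequality $\E_t(\mathcal E_T/\mathcal E_t)^p\le C'$ holds with $p>1$ and $C'$ depending only on $C$. The associated change of measure preserves admissibility. See \cite[Chapters 2 and 3]{Ka}.

\subsection{A decomposition of the equilibrium controls}\label{se:decomp}

\begin{lemma}\label{le:foc}
Consider the data of Definition \ref{def:nash}, without the optimality requirement. Let
\[
Y^i_t=\E_t\Big[\int_t^T\Big(\half|\alpha^i|^2+f(X^i,\mu^n)\Big)ds+g(X^i_T)\Big],
\]
and let $Z^i$ be its $W^i$-integrand. The data form a Nash equilibrium if and only if $\alpha^i=-Z^i$ for all $i$. In that case $|Y^i|\le C$.
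\end{lemma}

\begin{proof}
By \eqref{energy}, $Z^i$ is admissible and the martingale part of $Y^i$ has all moments. Girsanov's theorem and the reverse H\"older inequality give
\[
J_i(\beta)-J_i(\alpha^i)=\half\E^{i,\beta}\int_0^T\big(|\beta+Z^i|^2-|\alpha^i+Z^i|^2\big)dt,
\]
which proves the first claim. Clearly $Y^i\ge-C$. Under $\PP^{i,0}$, the process $Y^i+\int f\,ds$ has drift $\half|\alpha^i|^2\ge0$, so $Y^i\le C$.
\end{proof}

Fix a Nash equilibrium. Let $u$ be the solution of \eqref{HJB} in its filtration, with its terminal cost $g$ and with $\mu=\mu^n$; see Lemma \ref{le:hjb}. This is the value function of an outsider who faces the same costs as the agents but whom nobody observes. The martingale part $M_t=\E_tS_0$ of $u$ is bounded in $H^{k+1}$. Let $z^i\in\R^d$ be the $W^i$-integrand of the scalar martingale $\bar M$, and set
\[
e^i_t=\alpha^i_t+Du_t(X^i_t),\qquad v_t=\E_t\|\hat S_t-\hat u_t\|_k^2=\E_t\|\hat M_T-\hat M_t\|_k^2 .
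\]

\begin{proposition}\label{pr:decomp}
We can write $e^i=-z^i+\eta^i+\eps^i$, where
\[
\||e|^2\|_*+\||z|^2\|_*\le C,\qquad \E_t\int_t^T|\eta|^2ds\le C_0^2v_t,\qquad\||\eps|_1^2\|_*\le C\log n .
\]
\end{proposition}

\begin{proof}
Let $\mathsf z^i(x)=z^i+\hat{\mathsf z}^i(x)$ be the $W^i$-integrand of $M(x)$. Since the $W^i$ are orthogonal,
\begin{equation}\label{bessel}
\E_t\int_t^T\sum_i\|\mathsf z^i\|_k^2\,ds\le C,\qquad \E_t\int_t^T\sum_i\|\hat{\mathsf z}^i\|_k^2\,ds\le v_t .
\end{equation}
The process $R^i=Y^i-u(X^i)$ is bounded by $C$ and vanishes at time $T$. Let $\zeta^i$ be its $W^i$-integrand. By \eqref{wentzell} and Lemma \ref{le:foc}, the drift of $R^i$ is
\[
-\half|e^i|^2-\operatorname{div}\hat{\mathsf z}^i(X^i),\qquad\text{and}\qquad e^i=-\mathsf z^i(X^i)-\zeta^i .
\]
Let $\chi(r)=(e^{2|r|}-1-2|r|)/4$, so that $\chi''=1+2|\chi'|$. On the range of $R^i$ we have $|\chi'|\le C$ and $|\chi'|^2\le C\chi$. Therefore
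\[
d\chi(R^i)\ge\Big(\half|\zeta^i|^2-C\chi(R^i)-C\|\mathsf z^i\|_k^2\Big)dt .
\]
Multiply by $e^{Ct}$, integrate from $t$ to $T$, and sum over $i$. With \eqref{bessel} this gives $\||\zeta|^2\|_*\le C$, and the first estimate follows.

Now write $R^i=A^i+B^i$, where
\[
A^i_t=\E_t\int_t^T\half|e^i|^2ds,\qquad B^i_t=\E_t\int_t^T\operatorname{div}\hat{\mathsf z}^i(X^i)\,ds .
\]
Let $-\eps^i$ be the $W^i$-integrand of $A^i$, and let $\zeta^i_B$ be that of $B^i$. Then the decomposition holds with $\eta^i=-\hat{\mathsf z}^i(X^i)-\zeta^i_B$. Since
\[
\E_t\int_t^T|\zeta_B^i|^2ds\le\E_t\Big(\int_t^T\operatorname{div}\hat{\mathsf z}^i(X^i)\,ds\Big)^2,
\]
the second estimate follows from \eqref{bessel}.

Finally, the $A^i$ are nonnegative supermartingales with $\sum_iA^i\le C$. Take $C'$ so large that
\begin{equation}\label{psi}
\psi(a)=(a+\tfrac1n)\log\frac{C'}{a+1/n}
\end{equation}
is positive and increasing on $[0,C]$. Since $\psi''(a)=-1/(a+1/n)$, It\^o's formula gives
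\[
\E_t\int_t^T\sum_i\frac{|\eps^i|^2}{A^i+1/n}\,ds\le2\sum_i\psi(A^i_t)\le C\log n .
\]
The Cauchy--Schwarz inequality and $\sum_i(A^i+1/n)\le C+1$ give the third estimate.
\end{proof}

We record two consequences of \eqref{energy}. First, for each $\delta>0$,
\begin{equation}\label{superexp}
\PP\Big(\int_0^T|\eps|_1\,dt\ge\delta n\Big)\le2\exp\big(-c\delta^2n^2/\log n\big).
\end{equation}
Second, $\E\exp(c\int_0^T|\alpha|^2dt)\le e^{Cn}$, while for $s\le t$,
\begin{equation}\label{modulus}
\mathbf d(\mu^n_s,\mu^n_t)\le\Big(\frac{t-s}n\int_s^t|\alpha|^2dr\Big)^{1/2}+\frac1n\sum_i|W^i_t-W^i_s| .
\end{equation}
The $1/4$-H\"older norms of the $W^i$ are i.i.d.\ with finite exponential moments. Hence $\mu^n$ is exponentially tight, uniformly over Nash equilibria.

\subsection{Identification of the continuation play}\label{se:uhc}

By Lemma \ref{le:hjb}, the triples $(\mu_T,g,S_t)$ lie in a fixed compact subset $\Z$ of $\P(\T)\times H^k\times H^k$. Equip $\P(\Z)$ with the $1$-Wasserstein distance. Let $\L(t,m)\subset\P(\Z)$ be the set of laws of this triple under weak equilibria from $(t,m)$.

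\begin{proposition}\label{pr:uhc}
The map $\L$ has nonempty convex values and a compact graph. There are constants $\delta_n\to0$ such that, in every Nash equilibrium, almost surely and for all $t$, the point
\[
\big(t,\ \mu^n_t,\ \operatorname{Law}((\mu^n_T,g,S_t)\,|\,\F_t)\big)
\]
is within distance $\delta_n$ of that graph.
\end{proposition}

\begin{proof}
Convexity follows by tossing a coin at time $t$. Kakutani's theorem gives a deterministic solution of \eqref{HJB}--\eqref{FP} whose terminal cost lies in the closed convex hull of $\G(\mu_T)$. Realizing this cost as the mean of a lottery held at time $T$ gives a weak equilibrium.

Next consider triples $(\mu^j,g^j,u^j)$ on $[t_j,T]$ that satisfy \eqref{HJB} and $g^j\in\G(\mu^j_T)$. Extend $\mu^j$ and $u^j$ as constants before $t_j$. Suppose that $t_j\to t$, that $\mu^j_{t_j}\to m$ in probability, and that the $\mu^j$ are tight. Suppose also that \eqref{FP} holds against each smooth test function up to an error that vanishes in probability. We claim that the limit points of the laws of $(\mu^j_T,g^j,S^j_{t_j})$ lie in $\L(t,m)$.

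In $H^{k+1}$, the process $u^j$ is the sum of a Lipschitz process and a bounded martingale, so
\[
\E\int_0^{T-h}\|u^j_{s+h}-u^j_s\|_{k+1}^2\,ds\le Ch .
\]
It is also bounded in $H^{k+3}$. By the Aubin--Lions--Simon compactness criterion \cite{Si}, the $u^j$ are tight in $L^2([0,T];H^{k+2})$. Let $(\mu,g,u)$ be a limit in law. Equation \eqref{FP} and the relation $g\in\G(\mu_T)$ pass to the limit, and $S_s\in H^k$ is a continuous function of $(s,\mu,g,u)$. For $r\in(t,T)$, a bounded continuous functional $\Phi$ of $(\mu,u)|_{[0,r]}$, and a continuous function $\chi$, the identity
\[
\E\Big[\Phi\int_r^T\chi(s)(u_s-S_s)\,ds\Big]=0
\]
also passes to the limit. Thus $u_s=\E_sS_s$ for almost every $s$, in the filtration generated by $(\mu,u)$ with $g$ adjoined at time $T$. Taking the usual augmentation and the c\`adl\`ag version of $\E_sS_s$ proves the claim.

Weak equilibria have uniformly bounded drifts, so the claim shows that the graph is closed. For the last assertion, right-continuity reduces the problem to a bound at each fixed $t$. Suppose there is no such bound. Then there are $\delta>0$, equilibria with $n_j\to\infty$ agents, times $t_j$, and events in $\F_{t_j}$ of positive probability on which the distance exceeds $\delta$. By compactness, we may shrink these events so that the displayed point varies by at most $1/j$ on the $j$th one, and assume that these points converge.

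Condition on these events. Equation \eqref{HJB} is preserved after time $t_j$. Tightness follows from \eqref{modulus} and $\||e|^2\|_*\le C$. The error in \eqref{FP} against a test function $\varphi$ is
\[
\frac1n\sum_i\int D\varphi(X^i)\cdot(e^i\,ds+dW^i),
\]
whose conditional second moment is $O(1/n)$. The claim now gives a contradiction.
\end{proof}

The quantities $u_t$ and $v_t$ are a mean and a variance under the conditional law in Proposition \ref{pr:uhc}. Both are continuous functions on $\P(\Z)$. In particular, the stated properties of $K$, $\gamma$ and $\rho$ follow.

\subsection{Proof of the upper bound}\label{se:upper}

The next lemma is the source of the constant $1+\gamma^2/\pi^2$.

\begin{lemma}\label{le:pi}
Let $y$ be a martingale on $[a,b]$ with values in $[\delta,\ell-\delta]$, where $\delta>0$, and let $z$ be its $W$-integrand. For every bounded progressive $\Phi$,
\[
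\E_a\exp\Big(\int_a^b\Phi\cdot(dW-z\,dt)-\half\Big(1+\frac{\ell^2}{\pi^2}\Big)\int_a^b|\Phi|^2dt\Big)\le C(\delta,\ell).
\]
\end{lemma}

\begin{proof}
Let $\kappa=\ell^2/\pi^2$ and
\[
w(y)=e^{y/(1+\kappa)}\big(\sin(\pi y/\ell)\big)^{\kappa/(1+\kappa)} .
\]
With $\beta=(\pi/\ell)\cot(\pi y/\ell)$, we have $\beta'=-\beta^2-1/\kappa$, and so
\[
\frac{w'}w-1=\frac{\kappa(\beta-1)}{1+\kappa},\qquad-\frac{w''}w=\frac{\kappa(\beta-1)^2}{(1+\kappa)^2}.
\]
Thus $w$ is concave and $(w'-w)^2=-\kappa ww''$. Let $E_t$ be the exponential in the statement, computed up to time $t$. Then
\[
d\big(w(y)E\big)\le E\Big(\half w''|z|^2+(w'-w)\,z\cdot\Phi-\half\kappa w|\Phi|^2\Big)dt\le0 .
\]
The claim follows because $w$ is bounded above and away from zero on $[\delta,\ell-\delta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper} and Corollary \ref{co:conc}]
For smooth $\varphi$ on $[0,T]\times\T$, let
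\begin{align*}
\ell_\varphi(\nu)&=\langle\nu_T,\varphi_T\rangle-\langle\nu_0,\varphi_0\rangle-\int_0^T\langle\nu_t,\partial_t\varphi+\half\Delta\varphi\rangle\,dt,\\
I_\varphi(\nu)&=\ell_\varphi(\nu)+\int_0^T\Big(\min_{u\in K(t,\nu_t)}\langle\nu_t,Du\cdot D\varphi\rangle-\half\sigma(t,\nu_t)^2\|D\varphi\|_{\nu_t}^2\Big)dt .
\end{align*}
The measurable selections of $K(t,\nu_t)$ form a weakly compact convex subset of $L^2([0,T];H^k)$. The minimax theorem, followed by the Riesz representation theorem in $L^2(\sigma^2\nu_t\,dt)$, shows that
\[
I(\nu)=H(\nu_0|\lambda_0)+\sup_\varphi I_\varphi(\nu),
\]
and that the infimum in \eqref{rate} is attained when finite. By Fatou's lemma each $I_\varphi$ is lower semicontinuous. The level sets of $I$ are equicontinuous by \eqref{controlled}, and hence compact. The zero set of $I$ is $\mathcal S$, so the corollary will follow from the theorem.

Fix $\nu$, $\varphi$, a smooth $\psi:\T\to\R$, and $\delta>0$. As in \cite{DEW}, we localize using upper semicontinuous envelopes. Let $K_\delta(t)$ be the closed $\delta$-neighborhood in $H^k$ of the union of the sets $K(t',m')$ over
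\[
|t'-t|+\mathbf d(m',\nu_t)\le\delta .
\]
Let $\rho_\delta(t)$ be $\delta$ plus the supremum of $\rho$ over the same points, and let $\gamma_\delta(t)$ be $\delta$ plus the diameter of $\{\bar u:u\in K_\delta(t)\}$. Define $\sigma_\delta$ accordingly. As $\delta\downarrow0$, these objects decrease to their values at $(t,\nu_t)$.

For $r\in(0,\delta)$, let $\tau=T\wedge\inf\{t:\mathbf d(\mu^n_t,\nu_t)\ge r\}$. By Proposition \ref{pr:uhc}, we can choose $r$ and a partition $(t_j)$ of $[0,T]$ such that the following holds for large $n$. On $\{t_j<\tau\}$, for $t\in[t_j,t_{j+1}\wedge\tau]$,
\[
u_t\in K_\delta(t_j)\subset K_{2\delta}(t),\qquad v_t\le\rho_\delta(t_j)^2,\qquad\sigma_\delta(t_j)\le\sigma_{2\delta}(t).
\]
The process $\bar M-\bar u$ is uniformly Lipschitz. If the partition is fine enough, the martingale $\bar u_{t_j}+\bar M_t-\bar M_{t_j}$ therefore stays, on this time interval, in a fixed compact subset of an open interval of length $\gamma_\delta(t_j)$.

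Put $s_1=(1+\gamma_\delta(t_j)^2/\pi^2)^{1/2}$ and $s_2=C_0\rho_\delta(t_j)$. Let $\Phi$ be bounded and supported in $[t_j,t_{j+1}\wedge\tau)$. Lemma \ref{le:pi} gives
\[
\E_{t_j}\exp\Big(\int\Phi\cdot(dW-z\,dt)-\frac{s_1^2}2\int|\Phi|^2dt\Big)\le C_\delta .
\]
Young's inequality, Proposition \ref{pr:decomp} and \eqref{energy} give
\[
\E_{t_j}\exp\Big(\int\Phi\cdot\eta\,dt-\frac{s_2^2}2\int|\Phi|^2dt\Big)\le2 .
\]
Apply these bounds to $p_1\Phi$ and $p_2\Phi$, where $p_i=(s_1+s_2)/s_i$, and use H\"older's inequality. Note that $p_1s_1^2+p_2s_2^2=(s_1+s_2)^2$. Taking $\Phi^i=D\varphi(t,X^i_t)$ and conditioning successively, we obtain
\[
\E\exp\Big(\sum_i\psi(X^i_0)+\int_0^\tau\Phi\cdot\big(dW+(\eta-z)dt\big)-\frac12\int_0^\tau\sigma_{2\delta}^2|\Phi|^2dt\Big)\le C'_\delta\langle\lambda_0,e^\psi\rangle^n .
\]

By It\^o's formula, $n\ell_\varphi(\mu^n)=\int_0^T\Phi\cdot(dW+\alpha\,dt)$. Suppose that $\sup_t\mathbf d(\mu^n_t,\nu_t)<r$ and $\int|\eps|_1dt\le\delta n$. Then the exponent above is at least $n$ times
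\[
\langle\nu_0,\psi\rangle+\ell_\varphi(\nu)+\int_0^T\Big(\inf_{u\in K_{2\delta}(t)}\langle\nu_t,Du\cdot D\varphi\rangle-\half\sigma_{2\delta}^2\|D\varphi\|^2_{\nu_t}\Big)dt-C_{\varphi,\psi}\,\delta .
\]
Use Markov's inequality and \eqref{superexp}, let $\delta\downarrow0$, and optimize over $\varphi$ and $\psi$. This gives
\[
\lim_{r\downarrow0}\limsup_{n\to\infty}\frac1n\log\oP_n\Big(\sup_t\mathbf d(\mu^n_t,\nu_t)<r\Big)\le-I(\nu).
\]
Exponential tightness and a finite covering argument complete the proof.
\end{proof}

\subsection{Proof of the lower bound}\label{se:lower}

Assume (a) and (b). By Proposition \ref{pr:uhc}, $U$ and $\gamma$ are continuous. In a weak equilibrium from $(t,m)$ we have $S_t=U(t,m)+g-g_0(\mu_T)$ and $\gamma_0(\mu_T)=\gamma(t,m)$. Consider Nash equilibria with $g=g_0(\mu^n_T)+\xi\gamma_0(\mu^n_T)$, where $\xi\in\{0,1\}$. The same proposition shows that, uniformly over such equilibria, times and histories,
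\begin{equation}\label{ident}
\|u_t-U(t,\mu^n_t)-\gamma(t,\mu^n_t)\E_t\xi\|_k\to0,\qquad v_t\to0 .
\end{equation}

We will use Brownian motion conditioned to stay in $(0,1)$, the taboo process of \cite{Kn}:
\[
d\Xi_s=\beta(\Xi_s)\,ds+dB_s,\qquad\beta(p)=\pi\cot(\pi p).
\]
It never reaches the endpoints, has positive transition densities, and has invariant density $2\sin^2(\pi p)$. Under this density, $\beta$ has mean $0$ and second moment $\pi^2$.

\begin{proposition}\label{pr:lower}
Let $\nu$ have a smooth positive density on $[0,T]\times\T$. Write $b_t=-DU(t,\nu_t)$ and $\gamma_t=\gamma(t,\nu_t)$. Suppose that $\partial_t\nu=\half\Delta\nu-\operatorname{div}(\nu(b+h))$, where $h$ is continuous and $\inf_t\|h_t\|_{\nu_t}>0$. Then for every open set $O\ni\nu$,
\[
\liminf_{n\to\infty}\frac1n\log\oP_n(\mu^n\in O)\ge-H(\nu_0|\lambda_0)-\frac12\int_0^T\frac{\|h_t\|^2_{\nu_t}}{1+\gamma_t^2/\pi^2}\,dt .
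\]
\end{proposition}

\begin{proof}
We define a public score $q$ from the observed states, and select the expensive terminal cost with probability close to $q_T$. We show that the resulting equilibrium responds to the score as intended. Then we force the score to stay in $(0,1)$.

\smallskip
\emph{Step 1: Parameters.} Take a partition of $[0,T]$ into intervals $T_l$, a number $\delta>0$, and Borel functions $a_l$ on $(0,1)$ with $|a_l|$ and $1/|a_l|$ bounded. For $t\in T_l$ and a stationary taboo process, set
\[
\mathsf m_1(t)=\frac1\delta\int_0^\delta\E\big[a_l(\Xi_0)(\beta(\Xi_s)-\gamma_t)\big]ds,\qquad\mathsf m_2(t)=\E\big[a_l(\Xi_0)^2\big].
\]
Choose the partition fine, choose $a_l$ close to $\beta-\gamma_t$ in $L^2$ of the invariant law for $t\in T_l$, and choose $\delta$ small. Then $\mathsf m_1$ and $\mathsf m_2$ are both uniformly close to $\pi^2+\gamma_t^2$. Given $\iota\in(0,1)$, we can thus arrange that $\inf\mathsf m_1>0$ and that $\phi=(\mathsf m_2/\mathsf m_1)h$ satisfies
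\begin{equation}\label{param}
\frac{\pi^2\|\phi_t\|^2_{\nu_t}}{\mathsf m_2(t)}\le(1+\iota)\frac{\|h_t\|_{\nu_t}^2}{1+\gamma_t^2/\pi^2}.
\end{equation}
From now on, constants may depend on these choices, but not on $n$ or on the small radius $r$ introduced next. We write $o(1)$ for a deterministic quantity that vanishes as $n\to\infty$ and then $r\downarrow0$. A vector field such as $b$ also denotes the vector $(b_t(X^i_t))_i$.

\smallskip
\emph{Step 2: The equilibrium.} Define $q_0=1/2$ and
\[
dq=\theta\cdot(dX-b\,dt+\gamma\theta\,dt),\qquad\theta^i_t=\frac{\phi_t(X^i_t)}{a_t}1_{\{t<\tau\}},\qquad\Theta_t=\int_0^t|\theta|^2ds .
\]
Here $\tau$ is the first time at which $q\in\{0,1\}$, or $\mathbf d(\mu^n_t,\nu_t)\ge r$, or $t=T$. For $t\in T_l$ we put $a_t=a_l(q_s)$, where $s\le t$ is the last time at which $\Theta$ was a multiple of $\delta$. For small $r$,
\begin{equation}\label{theta}
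|\theta^i|\le C,\qquad cn\le|\theta|^2\le Cn\qquad\text{on }[0,\tau).
\end{equation}
The factor $a_t$ changes finitely many times, and between changes $q$ is an explicit stochastic integral. So $q$ is an adapted functional of $X$.

Lemma \ref{le:exist} gives a Nash equilibrium with $g=g_0(\mu^n_T)+\xi\gamma_0(\mu^n_T)$, and a $[0,1]$-valued martingale $p$, such that
\[
p_t=\E_t\xi\quad\text{for }t<T,\qquad\E|p_T-q_T|\le e^{-n^2}.
\]
Let $\vartheta$ be the $W$-integrand of $p$, so that $\||\vartheta|^2\|_*\le1$. Let $N_t=\E_t|p_T-q_T|$ and $\tau'=\tau\wedge\inf\{t:N_t>1/n\}$. By Doob's inequality,
\begin{equation}\label{doob}
\PP(\tau'<\tau)\le ne^{-n^2}.
\end{equation}

\smallskip
\emph{Step 3: The equilibrium controls.} In this step, all processes inside $\|\cdot\|_*$ are multiplied by $1_{\{t<\tau\}}$. Before $\tau$, \eqref{theta} gives $|\alpha-b|\le|e|+C|\theta|$. So the drift of $q$ is bounded in absolute value by $C|\theta|^2+|e|^2$. It\^o's formula for $e^{Lq}$, with $L$ large, gives
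\begin{equation}\label{short}
\||\theta|^2\|_*\le C,\qquad\text{and hence}\qquad\|1\|_*\le C/n .
\end{equation}

By Proposition \ref{pr:decomp},
\[
\alpha=b-\gamma\vartheta+\kappa+\eps,\qquad\kappa:=-(Du+b)-(z-\gamma\vartheta)+\eta .
\]
We claim that $\||\kappa|^2\|_*=o(1)$. By \eqref{ident}, $|Du+b|^2\le o(1)n$ before $\tau$, so \eqref{short} handles the first term. The term $\eta$ is handled by $v_t\to0$.

For the middle term, fix $t$ and $s>0$, and work on $\{t<\tau\}$. By \eqref{ident}, the martingale $\bar M-\gamma_tp$ oscillates by at most $o(1)+\omega(s)$ on $[t,(t+s)\wedge\tau]\cap[0,T)$, where $\omega$ is a fixed modulus of continuity. This interval therefore contributes at most $C(o(1)+\omega(s))^2$ to $\E_t\int|z-\gamma\vartheta|^2$. By \eqref{short}, the rest of $[t,\tau)$ contributes at most $C\PP(\tau>t+s\,|\,\F_t)\le C/(ns)$. Since $s$ is arbitrary, the claim follows.

Together with \eqref{theta} and \eqref{short}, the claim gives
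\[
\||\theta\cdot(\kappa+\eps)|\|_*\le C\||\kappa|^2\|_*^{1/2}+C\|1\|_*^{1/2}\||\eps|_1^2\|_*^{1/2}=o(1).
\]
Up to a martingale orthogonal to $W$, the difference $p-q$ satisfies
\[
d(p-q)=(\vartheta-\theta)\cdot(dW+\gamma\theta\,dt)-\theta\cdot(\kappa+\eps)\,dt .
\]
Change measure by $\mathcal E(-\int\gamma\theta\cdot dW)$. The reverse H\"older inequality, \eqref{short} and \eqref{energy} yield, for a fixed integer $j\ge2$,
\[
|p_t-q_t|\le CN_t^{1/j}+o(1).
\]
On $\{t<\tau'\}$, Jensen's inequality gives $\E_t(p_{\tau'}-q_{\tau'})^2=o(1)$. The absolute value of the $\PP$-drift of $p-q$ has bounded $\|\cdot\|_*$-norm. It\^o's formula for $(p-q)^2$ on $[t,\tau']$ now shows that
\[
\||\vartheta-\theta|^21_{[0,\tau')}\|_*=o(1).
\]

Split $\eps=\eps^\parallel+\eps^\perp$ into its components parallel and orthogonal to $\theta$. By \eqref{theta}, $|\eps^\parallel|^2\le C|\eps|_1^2/n$ and $|\eps^\perp|_1\le C|\eps|_1$. With $G=\kappa-\gamma(\vartheta-\theta)+\eps^\parallel$, we have shown that
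\begin{equation}\label{response}
\alpha=b-\gamma\theta+G+\eps^\perp\quad\text{on }[0,\tau'),\qquad\||G|^21_{[0,\tau')}\|_*=o(1).
\end{equation}

\smallskip
\emph{Step 4: A change of measure.} Define $\tP$ by making the initial states i.i.d.\ with law $\nu_0$ and giving $W$ the drift $\beta(q)\theta-G$ on $[0,\tau')$. By \eqref{response}, on that interval,
\begin{equation}\label{tilted}
dX=\big(b+(\beta(q)-\gamma)\theta+\eps^\perp\big)dt+d\widetilde W,\qquad dq=\beta(q)|\theta|^2dt+\theta\cdot d\widetilde W .
\end{equation}
So $q_t=\Xi_{\Theta_t}$ for a taboo process started at $1/2$, and $q$ does not reach $\{0,1\}$. The process $\log\sin(\pi q)$ is nonpositive, starts at $0$, and has drift $\half(\beta(q)^2-\pi^2)|\theta|^2$. Hence
\[
\tE\int_0^{\tau'}\beta(q)^2|\theta|^2dt\le\pi^2\tE\Theta_{\tau'} .
\]
Write $\mathsf H=H(\tP|\PP)$. The entropy inequality, \eqref{energy} and \eqref{response} give
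\[
\tE\int_0^{\tau'}|G|^2dt\le o(1)(\mathsf H+\log2).
\]
Fix $r$ small enough. For all large $n$, Girsanov's formula for the entropy then gives
\begin{equation}\label{entropy}
\mathsf H\le(1+\iota)\Big(nH(\nu_0|\lambda_0)+\frac{\pi^2}2\tE\Theta_{\tau'}\Big)+1\le Cn .
\end{equation}
To justify the construction, first stop the added drift when the integral of its square reaches a large level. The computation above gives the bound $Cn$ uniformly in that level. The densities are therefore uniformly integrable, and their limit defines $\tP$.

For every event $E$,
\begin{equation}\label{transfer}
\tP(E)\log\frac1{\PP(E)}\le\mathsf H+\log2 .
\end{equation}
It follows from \eqref{doob}, \eqref{superexp} and exponential tightness that, under $\tP$, the probability of $\{\tau'<\tau\}$ vanishes, $n^{-1}\int_0^{\tau'}|\eps^\perp|_1dt\to0$ in probability, and $\mu^n$ is tight.

\smallskip
\emph{Step 5: Averaging.} Let $w_t=\|\phi_t\|^2_{\mu^n_t}$, so that $d\Theta=nw_ta_t^{-2}dt$ before $\tau$. Let $J\subset T_l\cap[0,\tau']$ be an interval, and write $\tilde a_s=a_l(\Xi_{\delta\lfloor s/\delta\rfloor})$. A change of variables gives
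\[
\int_Jw_t\Big(1,\ \frac1{a_t},\ \frac{\beta(q_t)}{a_t}\Big)dt=\frac1n\int_{\Theta(J)}\big(\tilde a_s^2,\ \tilde a_s,\ \tilde a_s\beta(\Xi_s)\big)ds .
\]
Apply the ergodic theorem to the successive pieces of $\Xi$ of length $\delta$. Since $\Theta\le Cn$, the right side equals $|\Theta(J)|/n$ times the stationary mean, up to an error that vanishes in probability uniformly in $J$. Also, $\int_0^{\tau'}|\beta(q_t)|dt$ is bounded in probability.

By tightness of $\mu^n$, for each smooth $\varphi$ the functions $w_t$ and $\langle\mu^n_t,\phi_t\cdot D\varphi\rangle$ are equicontinuous in probability on each $T_l$. Moreover $w\ge c$ before $\tau$. Approximating by step functions, we find that
\begin{gather*}
\sup_{t\le\tau'}\Big|\int_0^t\langle\mu^n_s,\phi_s\cdot D\varphi\rangle\Big(\frac{\beta(q_s)-\gamma_s}{a_s}-\frac{\mathsf m_1(s)}{\mathsf m_2(s)}\Big)ds\Big|\to0,\\
\frac{\Theta_{\tau'}}n-\int_0^{\tau'}\frac{w_s}{\mathsf m_2(s)}\,ds\to0
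\end{gather*}
in $\tP$-probability.

By \eqref{tilted}, every limit point of $(\mu^n,\tau')$ therefore solves, up to the limiting stopping time, the linear Fokker--Planck equation with bounded drift $b+h$ and initial law $\nu_0$. Its unique solution is $\nu$. In particular, the probability that $\mu^n$ reaches distance $r$ from $\nu$ by time $\tau'$ vanishes. We conclude that $\tP(\tau'=T)\to1$, that $\tP(\mu^n\in O)\to1$, and that
\[
\frac1n\tE\Theta_{\tau'}\to\int_0^T\frac{\|\phi_t\|^2_{\nu_t}}{\mathsf m_2(t)}\,dt .
\]
Combine \eqref{param}, \eqref{entropy} and \eqref{transfer} with $E=\{\mu^n\in O\}$, and let $\iota\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
The upper bound is Theorem \ref{th:upper}. For the lower bound, let $I(\nu)<\infty$, with minimizer $h$. It suffices to approximate $\nu$ by flows as in Proposition \ref{pr:lower} without increasing the cost in the limit.

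Let $P_s$ be the heat semigroup. The flow $P_s\nu$ has drift $P_s((b+h)\nu)/P_s\nu$. By Jensen's inequality, the norm of $P_s(h\nu)/P_s\nu$ in $L^2(P_s\nu_t)$ is at most $\|h_t\|_{\nu_t}$. By Jensen's inequality and uniform continuity, the norm of $P_s(b\nu)/P_s\nu+DU(t,P_s\nu_t)$ tends to $0$ uniformly in $t$ as $s\downarrow0$. Since $\gamma$ and $\log\lambda_0$ are continuous, $\limsup_{s\downarrow0}I(P_s\nu)\le I(\nu)$.

We may thus assume that $\nu$ is bounded below and smooth in space, with a drift in $L^2([0,T];C^j)$ for every $j$. Extend $\nu$ as a constant outside $[0,T]$, extend its flux $(b+h)\nu-\half D\nu$ by zero, and mollify both in time. The densities converge uniformly and the drifts converge in $L^2$, so the costs converge. Now $\nu$ is smooth and $h$ is continuous.

Finally, let $\mathbf e$ be a unit vector. Adding a multiple of $\mathbf e/\nu_t$ to $h_t$ does not affect \eqref{controlled}. Project $h_t$ in $L^2(\nu_t)$ onto the orthogonal complement of $\mathbf e/\nu_t$, and add $\iota\mathbf e/\nu_t$. Then $\|h_t\|_{\nu_t}\ge\iota$, and the cost increases by at most $O(\iota^2)$.
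\end{proof}

\subsection{Proof of the LDP for repeated games}\label{se:repproof}

The slope $\mathsf s(m,a)$ is the distance from $-D_aF(m,a)$ to the normal cone of $\mathcal A$ at $a$. It is therefore bounded, jointly lower semicontinuous, and continuous in $m$ uniformly in $a$. In particular, the rate function in Theorem \ref{th:repeated} is good.

Write $(\mathcal Rh)_t=\E_t\int_t^\infty e^{t-s}h_s\,ds$. If $|h|\le L$, then $\mathcal Rh$ has drift $\mathcal Rh-h$, and its $W$-integrand $\zeta$ satisfies $\mathcal R|\zeta|^2\le CL^2$. Let $Z^i$ be the $W^i$-integrand of $Y^i=\mathcal RF(m^{-i},\alpha^i)$. The Girsanov computation of Lemma \ref{le:foc} shows that a profile is a Nash equilibrium if and only if, almost everywhere,
\begin{equation}\label{repfoc}
\alpha^i\text{ minimizes }a\mapsto F(m^{-i},a)+Z^i\cdot a .
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:repeated}]
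Let $F_*(m)=\min_aF(m,a)$, and let $r^i=F(m^{-i},\alpha^i)-F_*(m^{-i})$ be the regret of agent $i$. Write
\[
Y^i=y+A^i+B^i,\qquad y=\mathcal RF_*(m^n),\quad A^i=\mathcal Rr^i,\quad B^i=\mathcal R\big(F_*(m^{-i})-F_*(m^n)\big).
\]
Let $z^i$, $\eps^i$ and $\eta^i$ be the $W^i$-integrands of the three terms. Then $\mathcal R|z|^2\le C$. Since $|F_*(m^{-i})-F_*(m^n)|\le C/n$, we also have $\mathcal R|\eta|^2\le C/n$.

By \eqref{repfoc} and strong convexity, $r^i\le C_1(|z^i+\eta^i|^2+|\eps^i|^2)$. Let $\chi$ solve $\chi''=1+2C_1\chi'$ with $\chi(0)=\chi'(0)=0$. Since $a\chi'(a)\ge\chi(a)$,
\[
d\big(e^{-t}\chi(A^i)\big)\ge e^{-t}\Big(\half|\eps^i|^2-C|z^i+\eta^i|^2\Big)dt .
\]
Hence $\mathcal R|\eps|^2\le C$ and $\sum_iA^i\le C$. Apply It\^o's formula to the function $\psi$ of \eqref{psi}, using $a\psi'(a)\le\psi(a)$ for the extra drift. As in Proposition \ref{pr:decomp}, we get $\||\eps|_1^2\|_*\le C\log n$. So \eqref{superexp} holds for $\eps+\eta$.

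The continuous function $V-F_*\ge0$ vanishes only at Cournot-Nash equilibria. By compactness, for each $\delta>0$,
\[
\operatorname{dist}\big(F_*(m),[c_-,c_+]\big)\le\delta/2+C_\delta\big(V(m)-F_*(m)\big).
\]
Also $\mathcal R(V-F_*)(m^n)\le n^{-1}\sum_iA^i+C/n\le C/n$. Thus $y\in[c_--\delta,c_++\delta]$ for large $n$. With $\ell=\gamma+4\delta$, the process
\[
\sin\Big(\frac{\pi(y_t-c_-+2\delta)}\ell\Big)\exp\Big(\frac{\pi^2}{2\ell^2}\int_0^t|z|^2ds-C_\delta t\Big)
\]
is a supermartingale for a suitable $C_\delta$. Therefore
\[
\PP\Big(\int_0^T|z|^2dt\ge nx\Big)\le C'_\delta\exp(-\pi^2nx/2\ell^2).
\]
By \eqref{repfoc}, $\mathsf s(m^{-i},\alpha^i)\le|z^i|+|\eps^i+\eta^i|$. Since $\mathsf s$ is bounded and uniformly continuous in $m$,
\[
n\I(m^n)\le|z|^2+C|\eps+\eta|_1+o(n).
\]
The upper bound follows on letting $n\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:repeated}]
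It suffices to treat $\Lambda=dt\,\delta_{m_t}$, where $m_t$ takes successive values $m_1,\dots,m_L$ on finitely many intervals. Indeed, sample one value from a general $\Lambda$ on each interval of a fine partition. By the law of large numbers, this approximates both $\Lambda$ and $\int\I\,d\Lambda$. After a small perturbation in total variation, we may assume that no $m_l$ is a Dirac mass, so that $\I(m_l)>0$.

By sampling from $m_l$, choose action profiles $(a^i_l)_{i\le n}$ whose empirical measures converge to $m_l$, together with vectors $z^i_l$ such that \eqref{repfoc} holds with $Z^i=z^i_l$ and
\[
\frac1n\sum_i|z^i_l|^2\to\I(m_l).
\]
Let $F_l\in\R^n$ be the vector of costs under the $l$th profile. In the spirit of \cite{Sa}, we look for curves of continuation values $Y_l:[0,1]\to\R^n$ with $Y^i_l(0)=c_-$, $Y^i_l(1)=c_+$ and
\begin{equation}\label{ode}
\frac12\Big(\sum_j\frac{|z^j_l|^2}{((Y^j_l)')^2}\Big)Y_l''+1_{\{l<L\}}(Y_{l+1}-Y_l)=Y_l-F_l .
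\end{equation}
Consider the convex set of families of $C^1$ curves with these boundary values and with $|(Y^i_l)'-\gamma|\le\gamma/2$. On this set the coefficient of $Y_l''$ is at least $cn$. Solving \eqref{ode} for $Y_l''$ and integrating twice thus defines, for large $n$, a continuous compact map of the set into itself. Schauder's theorem gives a solution, and it satisfies $(Y^i_l)'=\gamma+O(1/n)$.

Let $l_t$ start at $1$ and increase by one at the jumps of a public Poisson process of rate one, independent of $W$, until it reaches $L$. Let
\[
dp_t=\sum_j\frac{z^j_{l_t}\cdot dW^j_t}{(Y^j_{l_t})'(p_t)},\qquad p_0=\half,
\]
absorbed at $0$ and $1$. Before absorption, agent $i$ plays $a^i_{l_t}$. After absorption at $0$ or $1$, all agents play a Cournot-Nash action of cost $c_-$ or $c_+$, respectively. By \eqref{ode} and It\^o's formula, $Y^i_{l_t}(p_t)$ is the continuation cost of agent $i$. Its $W^i$-integrand is $z^i_{l_t}$ before absorption and $0$ afterwards. So \eqref{repfoc} holds, and this is an exact Nash equilibrium.

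For each $\delta>0$, with a positive probability independent of $n$, the jumps of $l_t$ are within $\delta$ of those of $m_t$. Given such jumps, $p$ is a time-changed Brownian motion whose clock at time $T$ is at most
\[
s=\frac n{\gamma^2}\Big(\int_0^T\I(m_t)\,dt+C\delta\Big)
\]
for large $n$. A Brownian motion started at $1/2$ stays in $(0,1)$ until time $s$ with probability at least $e^{-\pi^2s/2}$. On this event $\Lambda^n$ lies in any prescribed neighborhood of $\Lambda$, provided $\delta$ is small and $n$ is large. Letting $\delta\downarrow0$ proves the lower bound.
\end{proof}

\appendix

\section{The stochastic Hamilton--Jacobi equation}

Equation \eqref{HJB} is a simple instance of the equations introduced by Peng \cite{Pe}. We need it in a general filtration. Suppose that $u$ is a solution bounded in $H^{k+3}$, and let $M$ be its martingale part. Let $dX=a\,dt+dB$ for a Brownian motion $B$ of the filtration, and let $\mathsf z$ be the $B$-integrand of $M$. Expanding $u$ in a Fourier series and applying the product rule to each term gives the It\^o--Wentzell formula
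\begin{equation}\label{wentzell}
d\,u_t(X_t)=\Big(\half|Du|^2+a\cdot Du-f(\mu_t)+\operatorname{div}\mathsf z\Big)(X_t)\,dt+Du(X_t)\cdot dB_t+(dM_t)(X_t).
\end{equation}
The series converge because $k>d/2+2$. The same argument applies to $Du$.

\begin{lemma}\label{le:hjb}
Let $\mu$ be a continuous adapted process, and let $g\in\G(\mu_T)$ be $\F_T$-measurable. Then \eqref{HJB} has a unique adapted solution that is bounded in $H^{k+3}$. The bound depends only on the data of the game.
\end{lemma}

\begin{proof}
The equation is equivalent to
\[
u_t=\E_t\Big[P_{T-t}g+\int_t^TP_{s-t}\big(f(\mu_s)-\half|Du_s|^2\big)ds\Big].
\]
We have $\|P_sv\|_{k+3}\le Cs^{-1/2}\|v\|_{k+2}$ for $s\le T$, and $H^{k+2}$ is an algebra. The contraction mapping theorem therefore gives existence and uniqueness on an interval whose length depends only on a bound for the terminal value.

It remains to find an a priori bound. Enlarge the space by an independent Brownian motion $B$, and solve $dX=-Du(X)dt+dB$ from any point $(t,x)$. Then $Du_s(X_s)+\int_t^sD_xf(X_r,\mu_r)dr$ is a martingale, so $|Du|\le C$. Moser's product inequality now gives $\||Du|^2\|_{k+2}\le C\|u\|_{k+3}$. Gronwall's lemma with the kernel $(s-t)^{-1/2}$ bounds $\operatorname{ess\,sup}\|u_t\|_{k+3}$.
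\end{proof}

\section{Equilibria with a prescribed selection rule}

We use the following special case of \cite[Theorem 2.14]{XZ}. Let $X$ be a multidimensional Brownian motion. Consider a system of backward equations
\[
dY^i=-\big(Z^i\cdot l^i(Z)+k^i(X)\big)dt+Z^i\cdot dX,
\]
where the $l^i$ are linear and the $k^i$ are bounded and continuous. Such drivers satisfy conditions (BF) and (wAB) of that paper. If the terminal condition is a bounded, locally H\"older function of $X$, then there is a solution $Y_t=v(t,X_t)$, with $v$ bounded and locally H\"older, and with $\||Z|^2\|_*<\infty$.

\begin{lemma}\label{le:exist}
Assume {\rm(a)}. Fix $n$, $\delta>0$, and a Borel function $\Psi$ of the path of $X$ with values in $[0,1]$. There is a Nash equilibrium with $g=g_0(\mu^n_T)+\xi\gamma_0(\mu^n_T)$ and $\xi\in\{0,1\}$, and a $[0,1]$-valued martingale $p$, such that $p_t=\E_t\xi$ for $t<T$ and $\E|p_T-\Psi(X)|\le\delta$.
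\end{lemma}

\begin{proof}
Under a reference measure $\QQ$, let $X$ be a Brownian motion with initial law $\lambda_0^{\otimes n}$. Approximate $\Psi(X)$ in $L^1(\QQ)$ by $\Psi'(X_{t_1},\dots,X_{t_J})$, where $\Psi'$ is continuous with values in $[0,1]$ and $t_1<\dots<t_J<T$. Take a finite smooth partition of unity $(\chi_l)$ on $\T^n$ with small supports, and a point $x_l$ in each support.

At time $t_j$, draw a public label $L_j$ with probabilities $\chi_l(X_{t_j})$. Put $p_T=\Psi'(x_{L_1},\dots,x_{L_J})$. At time $T$, draw $\xi\in\{0,1\}$ with mean $p_T$. We can make $\E^\QQ|p_T-\Psi(X)|$ as small as we wish.

For each of the finitely many label histories, solve
\[
dY^i=-\Big(\half|Z^{ii}|^2-\sum_jZ^{jj}\cdot Z^{ij}+f(X^i,\mu^n)\Big)dt+\sum_jZ^{ij}\cdot dX^j
\]
backward between consecutive sampling times. At time $T$, use the terminal value $g_0(\mu^n_T)(X^i_T)+p_T\gamma_0(\mu^n_T)$. At time $t_j$, use the average, with weights $\chi_l$, of the values already constructed for the possible labels $L_j=l$. All these data are bounded and locally H\"older, so the result quoted above applies.

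Set $\alpha^i=-Z^{ii}$ and $d\PP/d\QQ=\mathcal E(\int\alpha\cdot dX)_T$. This change of measure preserves the conditional laws of the lotteries. Hence $Y^i$ is the continuation cost of agent $i$ under $\PP$, and Lemma \ref{le:foc} shows that we have a Nash equilibrium. Let $p_t=\E_tp_T$.

Finally, $H(\PP|\QQ)=\half\E\int_0^T|\alpha|^2dt\le Cn$, whatever approximation was chosen. By the entropy inequality \eqref{transfer} for the pair $(\PP,\QQ)$, a sufficiently accurate approximation gives $\E|p_T-\Psi(X)|\le\delta$.
\end{proof}

\end{document}
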